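\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Vopenka}{Vop\v{e}nka}

\title{Weak Compactness Spectra of Strong Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{bdgm} and \cite{luecke}, subtlety properties of $\Ord$ were characterized by the existence of weak compactness cardinals for all logics. We determine, for every class $S$, when all logics have one, or stationarily many, weak compactness cardinals in $S$. The proof gives a large cardinal characterization of each individual weak compactness cardinal of second-order logic and of each level of sort logic. We also find the position and the consistency strength of the least one.
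\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems tie the compactness of strong logics to large cardinals. By Magidor \cite{magidor}, the least strong compactness cardinal of second-order logic $\bL^2$ is the least extendible cardinal. By Makowsky \cite{makowsky}, \Vopenka's principle holds exactly when every logic has a strong compactness cardinal. The strong compactness cardinals of a logic form a final segment, so the least one determines the rest. Its weak compactness cardinals, which make up its \emph{weak compactness spectrum}, need not form a final segment.

Boney, Dimopoulos, Gitman and Magidor \cite[Theorem 5.3]{bdgm} proved, using global choice, that all spectra are stationary if and only if $\Ord$ is subtle. L\"ucke \cite[Theorems 1.4 and 1.6]{luecke} showed in ZFC that all spectra are stationary if and only if $\Ord$ is essentially subtle, and that all are nonempty if and only if $\Ord$ is essentially faint. Turning to particular logics, Fuchino and Sakai \cite{fs} introduced weakly extendible cardinals, which are the inaccessible $\kappa$ in the spectrum of $\bL^2_{\kappa,\omega}$. However, all spectra can be nonempty when there is no inaccessible cardinal \cite[Theorem 1.14]{luecke}.

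Here we describe the spectra themselves, without global choice and without assumptions on cardinal arithmetic.
\begin{itemize}
\item A cardinal $\lambda$ is in the spectrum of $\bL^2$ if and only if some $\kappa\le\lambda$ is weakly $\lambda$-extendible. This includes singular and successor $\lambda$. The same holds, relative to a class, for each level of sort logic and for some extension of any given logic (Theorem \ref{thm:spectrum}).
\item A class $S$ of cardinals meets every spectrum if and only if \Vopenka's principle holds for classes of structures whose sizes are the members of $S$ (Theorem \ref{thm:meet}).
\item A class $S$ meets every spectrum in a stationary class if and only if either $S$ is essentially subtle, or $S$ is stationary and \Vopenka's principle holds (Theorem \ref{thm:main}).
\item The least weak compactness cardinals of the levels of sort logic alternate strictly with the least $C^{(n)}$-weakly shrewd cardinals, in size and in consistency strength. A weak compactness cardinal for $\bL^2$ is equiconsistent with a $\Sigma_2$-correct weakly superstrong cardinal (Corollary \ref{cor:order} and Theorem \ref{thm:con}).
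\end{itemize}
The case $S=\Ord$ yields the characterizations of \cite{bdgm} and \cite{luecke} quoted above. Letting $S$ range over all proper classes yields Makowsky's theorem.

Section \ref{sec:prelim} introduces the logics and the large cardinals that we need. Section \ref{sec:spectrum} treats one logic at a time, and Section \ref{sec:vopenka} treats all logics at once. Section \ref{sec:least} is about the least element of a spectrum.

\section{Logics and reflection}\label{sec:prelim}

We work in G\"odel--Bernays set theory with choice for sets only. All results can therefore also be read as schemes over ZFC.

\subsection{Abstract logics}
Logics are as in \cite[Definition 2.1]{bdgm}. A logic $\cL$ assigns a set $\cL(\tau)$ of sentences to each language $\tau$, monotonically in $\tau$, and its satisfaction relation respects isomorphisms, reducts and renamings. It has an occurrence number, a cardinal bounding the number of symbols needed for a single sentence.

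An infinite cardinal $\kappa$ is a \emph{strong compactness cardinal} for $\cL$ if all ${<}\kappa$-satisfiable $\cL$-theories are satisfiable. It is a \emph{weak compactness cardinal} if this holds for theories of size $\kappa$. We write $W(\cL)$ for the class of weak compactness cardinals, and $[\kappa,\lambda]$ for an interval of cardinals.

If $[\kappa,\lambda]\subseteq W(\cL)$, then every ${<}\kappa$-satisfiable theory of size at most $\lambda$ is satisfiable, as one sees by considering an unsatisfiable subtheory of least size. So $\cL$ has a strong compactness cardinal if and only if $W(\cL)$ contains all sufficiently large cardinals. We say that $\cL'$ \emph{extends} $\cL$ if each sentence of $\cL$ is equivalent to one of $\cL'$. In that case $W(\cL')\subseteq W(\cL)$.

In order to apply elementary embeddings to theories, we replace sentences by codes.

\begin{defin}
Let $\mu$ be an infinite cardinal. A \emph{$\mu$-presentation} of $\cL$ is a family of sentences $\langle\phi_i\mid i\in I\rangle$ with $I\subseteq H_\mu$ such that:
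\begin{enumerate}
\item the language of $\phi_i$ is given with an injective enumeration of length $\ell_i<\mu$;
\item every sentence of $\cL$ is equivalent to a renaming of some $\phi_i$.
\end{enumerate}
A \emph{code} is a pair $(i,f)$ with $i\in I$ and $f:\ell_i\to\Ord$ injective.
\end{defin}

Fix symbols of every kind and arity indexed by the ordinals. The code $(i,f)$ stands for the renaming of $\phi_i$ whose $\xi$-th symbol has index $f(\xi)$. A set of codes is satisfiable if the corresponding theory is. Invariance under renamings and reducts gives two facts.
\begin{itemize}
\item If $g$ is an ordinal-valued injection on the indices used in a set of codes $t$, then $t$ is satisfiable if and only if $g\cdot t=\{(i,g\circ f)\mid (i,f)\in t\}$ is.
\item An infinite cardinal $\lambda$ is outside $W(\cL)$ if and only if there is a \emph{$\lambda$-counterexample}: an unsatisfiable set of $\lambda$ codes all of whose subsets of size ${<}\lambda$ are satisfiable.
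\end{itemize}

Next we measure the complexity of a logic. Fix a class $P$. The letter $\theta$, with or without decorations, denotes a limit ordinal above $\omega$, and $\cV_\theta=(V_\theta,\in,P\cap V_\theta)$. Enumerate the formulas of this language with one free variable as $\langle\varphi_k\mid k<\omega\rangle$, and let
\[h_k(x)=\text{the least $\theta$ such that $x\in V_\theta$ and $\cV_\theta\vDash\varphi_k(x)$},\]
with $h_k(x)=\infty$ if there is none. The \emph{$\Sigma(P)$ properties} are those of the form $h_k(x)<\infty$, and the \emph{$\Pi(P)$ properties} are their negations. We say that $\cV_\theta$ \emph{sees} the property at $x$ if $h_k(x)<\theta$. This is first-order over $\cV_\theta$, uniformly in $k$ and $\theta$.

Call a property \emph{local} if one formula decides it in every $\cV_\theta$ containing its arguments. Local properties are both $\Sigma(P)$ and $\Pi(P)$. Any set of true $\Sigma(P)$ statements is seen by all sufficiently large $\cV_\theta$. Hence $\Sigma(P)$ is closed under $\wedge$, $\vee$, $\exists y$, $\forall y\in x$ and $\forall y\subseteq x$, and $\Pi(P)$ has the dual closure properties.

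Let $C^{(n)}$ be the club of all $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. It is standard that $\Sigma(\emptyset)=\Sigma_2$. For $n\ge1$ we have $\Sigma(C^{(n)})=\Sigma_{n+1}$. Indeed, the $\Sigma_{n+1}$ properties are those asserting that a formula holds in some $V_\theta$ with $\theta\in C^{(n)}$, and such a $V_\theta$ computes $C^{(n)}$ correctly.

\begin{defin}
A logic $\cL$ extending first-order logic is \emph{$(P,\mu)$-full} if the following hold.
\begin{enumerate}
\item Some sentence $\Phi$ holds in $\cV_\theta$ for unboundedly many $\theta$, and each of its models is isomorphic to some $\cV_\theta$.
\item For each $\xi<\mu$, some sentence $\delta_\xi(c)$ holds in $(\cV_\theta,a)$ exactly when $a=\xi$.
\item $\cL$ has a $\mu$-presentation such that some $\Sigma(P)$ property $\Sat$ agrees with satisfiability on sets of codes.
\end{enumerate}
\end{defin}

The logic $\bL^2$ is $(\emptyset,\omega)$-full, by Magidor's sentence describing the $V_\theta$. For regular $\mu$, the logics $\bL^2_{\mu,\omega}$ and $\bL^2_{\mu,\mu}$ are $(\emptyset,\mu)$-full. For $n\geq 1$, the level $\bL^{s,\Sigma_n}$ of V\"a\"an\"anen's sort logic is $(C^{(n)},\omega)$-full. Here (1) follows from \cite[Proposition 2.2]{bdgm}, and (3) holds because $n$ alternating blocks of unbounded quantifiers, starting with $\exists$, in front of a $\Delta_2$ matrix give a $\Sigma_{n+1}$ property.

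Say that $P$ \emph{codes} $P_0$ if $P_0=\{x\mid (0,x)\in P\}$. Then membership in $P_0$ is local, and $\Pi(P_0)\subseteq\Pi(P)$. Finitely many classes can be coded at once by first merging them.

\begin{prop}\label{prop:full}
Let $\cL$ be a logic and $P_0$ a class. For every sufficiently large regular $\mu$, there are a class $P$ coding $P_0$ and a $(P,\mu)$-full logic extending $\cL$.
\end{prop}

\begin{proof}
Since $\cL$ has an occurrence number, it has only set many sentences up to renaming. So for large regular $\mu$, the logic $\cL\cup\bL_{\mu,\omega}$ has a $\mu$-presentation, and we may assume that $\emptyset$ is not among its indices. Let $R$ be the class of triples $(A,i,f)$ such that the structure $A$ satisfies the sentence with code $(i,f)$. Put $P=(\{0\}\times P_0)\cup(\{1\}\times R)$.

Add to the logic a sentence $\Phi$, with its renamings, whose models are the structures isomorphic to some $\cV_\theta$. Give $\Phi$ the index $\emptyset$. Clause (1) is immediate, and $\bL_{\mu,\omega}$ provides (2). That $A$ satisfies a given code is expressed by membership in $R$ or by the existence of an isomorphism with some $\cV_\theta$. So (3) follows from the closure properties of $\Sigma(P)$.
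\end{proof}

\subsection{Large cardinals}
For an infinite cardinal $\lambda$, a \emph{$\lambda$-hull} is an $M\prec\cV_\theta$ with $|M|=\lambda$ and $\lambda+1\subseteq M$.

\begin{defin}\
\begin{enumerate}
\item An infinite cardinal $\kappa\le\lambda$ is \emph{weakly $\lambda$-extendible for $P$} if every $\lambda$-hull $M$ has an elementary embedding $j:M\to\cV_{\theta'}$, for some $\theta'$, with $j\rest\kappa=\mathrm{id}$ and $j(\kappa)>\lambda$.
\item Let $\Gamma$ be $\Sigma(P)$ or $\Pi(P)$. A \emph{$\Gamma$-description} of an ordinal $\kappa$ consists of $\psi\in\Gamma$ and $A\subseteq\kappa$ such that $\psi(\kappa,A)$ holds and $\psi(\alpha,A\cap\alpha)$ fails for all $\alpha<\kappa$. An ordinal with no $\Gamma$-description is \emph{weakly $\Gamma$-shrewd}.
\end{enumerate}
\end{defin}

We omit $P$ when it is empty. The weakly extendible cardinals of \cite{fs} correspond to the case of (1) in which $P=\emptyset$ and $\kappa=\lambda$ is inaccessible. The weakly $\Sigma_{n+1}$-shrewd cardinals are L\"ucke's $C^{(n)}$-weakly shrewd cardinals \cite{luecke}, which for $n=1$ are the weakly shrewd cardinals of \cite{luecke-sr}. It is the dual notion that will match weak compactness.

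We use the following standard facts about a $\lambda$-hull $M$ and an elementary $j:M\to\cV_{\theta'}$.
\begin{itemize}
\item Members of $M$ of size at most $\lambda$ are subsets of $M$.
\item If $\mu\le\lambda$ and $j\rest\mu=\mathrm{id}$, then $j(x)=j[x]$ for all $x\in M$ of size ${<}\mu$. By $\in$-induction, $j$ fixes each element of $M\cap H_\mu$.
\item Both $M$ and $\cV_{\theta'}$ are correct about which ordinals are cardinals, about cofinalities, and about stationary sets.
\item If $M_0\prec\cV_{\theta_0}$ and $M_0\cup\{\theta_0\}\subseteq M$, then $j\rest M_0:M_0\to\cV_{j(\theta_0)}$ is elementary.
\end{itemize}
By the last fact, a weakly $\lambda$-extendible $\kappa$ is weakly $\lambda'$-extendible for all $\lambda'\in[\kappa,\lambda]$.

\begin{lemma}\label{lem:reflect}
A weakly $\Gamma$-shrewd ordinal $\kappa$ is a weakly inaccessible cardinal. If $\psi\in\Gamma$ holds of $\kappa$ and finitely many finitary relations on $\kappa$, then for stationarily many $\alpha<\kappa$ it holds of $\alpha$ and their restrictions to $\alpha$.
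\end{lemma}

\begin{proof}
Ordinals up to $\omega$ have local descriptions, so $\kappa>\omega$. Suppose $\nu=|\kappa|<\kappa$. Let $B\subseteq\nu$ code, by G\"odel pairing, a well-ordering of type $\kappa$, and let $A=\{2\eta+1\mid\eta\in B\}\cup\{\nu\}$. Then $A$ describes $\kappa$ through the following local property of $(\alpha,X)$: the set $X$ contains a limit ordinal, and $\{\eta\mid 2\eta+1\in X\}$ codes a well-ordering of type $\alpha$. So $\kappa$ is a cardinal.

Finitely many relations on $\kappa$ can now be coded by one $A\subseteq\kappa$ such that $A\cap\alpha$ codes their restrictions whenever $\alpha$ is an infinite cardinal. Conjoining ``$\alpha$ is an infinite cardinal'' to $\psi$, we get reflection to at least one $\alpha<\kappa$. If $\kappa=\nu^+$, then the relation $\{\nu\}$ contradicts this. If $f:\nu\to\kappa$ is cofinal with $\nu<\kappa$, then $\{\nu\}$ and $f$ do, since no $f\cap\alpha^2$ with $\alpha<\kappa$ has domain $\nu$. Finally, to reflect into a club $C$, add the relation $C$ and the statement that it is unbounded.
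\end{proof}

\section{Weakly extendible cardinals and the spectrum}\label{sec:spectrum}

This section determines $W(\cL)$ for every full logic $\cL$. We first connect the two large cardinal notions.

\begin{prop}\label{prop:diagonal}
A cardinal $\kappa$ is weakly $\kappa$-extendible for $P$ if and only if it is weakly $\Pi(P)$-shrewd.
\end{prop}

\begin{proof}
Let $\kappa$ be weakly $\kappa$-extendible for $P$. Suppose that $\sigma\in\Sigma(P)$, $A\subseteq\kappa$, and $\sigma(\alpha,A\cap\alpha)$ holds for all $\alpha<\kappa$. Take $\cV_\theta$ seeing all these statements, a $\kappa$-hull $M\prec\cV_\theta$ containing $A$, and $j:M\to\cV_{\theta'}$ as in the definition. Since $\kappa<j(\kappa)$ and $j(A)\cap\kappa=A$, the structure $\cV_{\theta'}$ sees $\sigma(\kappa,A)$. Hence $\kappa$ has no $\Pi(P)$-description.

Conversely, let $\kappa$ be weakly $\Pi(P)$-shrewd and let $M\prec\cV_\theta$ be a $\kappa$-hull. Fix an isomorphism $b:(\kappa,E,U)\to M$ with $b(0)=\kappa$, and put $e=b^{-1}\rest\kappa$. Consider the following $\Sigma(P)$ property of $\alpha$ and the restrictions of $E,U,e$ to $\alpha$:
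\begin{quote}
$e$ maps $\alpha$ into $\alpha$, and there is an elementary embedding $k$ of $(\alpha,E,U)$ into some $\cV_{\theta'}$ such that $k(e(\xi))=\xi$ for all $\xi<\alpha$ and $k(0)$ is an ordinal above $\alpha$.
\end{quote}
For club many $\alpha<\kappa$ it is witnessed by $b\rest\alpha$. By Lemma \ref{lem:reflect} applied to its negation, it holds at $\kappa$, with some witness $k$. Then $j=k\circ b^{-1}$ is as required.
\end{proof}

The next lemma is Magidor's compactness argument, carried out on a hull.

\begin{lemma}\label{lem:image}
Let $\cL$ be $(P,\mu)$-full and $\mu\le\lambda$. Let $M\prec\cV_\theta$ be a $\lambda$-hull, and let $j:M\to\cV_{\theta'}$ be elementary with $j\rest\mu=\mathrm{id}$. Suppose that $t\in M$ is a set of at most $\lambda$ codes, $\nu\le\lambda$ is a cardinal, and $\cV_\theta$ sees $\Sat(u)$ for all $u\subseteq t$ of size ${<}\nu$. If $|t|<j(\nu)$, then $t$ is satisfiable.
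\end{lemma}

\begin{proof}
We have $t\subseteq M$. For $(i,f)\in t$ we have $j(i,f)=(i,j\circ f)$, since $i\in H_\mu$ and $\ell_i<\mu$. Thus $j[t]=(j\rest\Ord)\cdot t$. By elementarity, $\cV_{\theta'}$ sees $\Sat(u)$ for all $u\subseteq j(t)$ of size ${<}j(\nu)$. It contains all subsets of $j(t)$, so this applies to $u=j[t]$. Hence $j[t]$ is satisfiable, and so is $t$.
\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $\cL$ be $(P,\mu)$-full. The following are equivalent for an infinite cardinal $\lambda$.
\begin{enumerate}
\item $\lambda$ is a weak compactness cardinal for $\cL$.
\item Some $\kappa\in[\mu,\lambda]$ is weakly $\lambda$-extendible for $P$.
\end{enumerate}
Moreover, every $\kappa$ as in $(2)$ satisfies $[\kappa,\lambda]\subseteq W(\cL)$, and if $(1)$ holds, then the least $\kappa$ with $[\kappa,\lambda]\subseteq W(\cL)$ is as in $(2)$.
\end{theorem}

\begin{proof}
Let $\kappa$ be as in (2), and let $t$ be a set of at most $\lambda$ codes whose subsets of size ${<}\kappa$ are satisfiable. Choose $\cV_\theta$ seeing this, a $\lambda$-hull in it containing $t$, and an embedding given by (2). Lemma \ref{lem:image} with $\nu=\kappa$ shows that $t$ is satisfiable. So $[\kappa,\lambda]\subseteq W(\cL)$.

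Now assume (1), and let $\kappa$ be least with $[\kappa,\lambda]\subseteq W(\cL)$. Suppose that $\nu$ is $\omega$ or an infinite cardinal below $\mu$. Then sentences $\delta_\xi$ are available for all $\xi\le\nu$, and
\[\{\Phi,\ c\in c_\nu\}\cup\{\delta_\xi(c_\xi)\mid\xi\le\nu\}\cup\{c\ne c_\xi\mid\xi<\nu\}\]
is ${<}\nu$-satisfiable but not satisfiable. Hence $\kappa\ge\mu$ and $\kappa>\omega$.

Let $B$ be the set of infinite cardinals below $\kappa$ that are outside $W(\cL)$. By the minimality of $\kappa$, each cardinal below $\kappa$ is at most some member of $B$. Choose a $\nu$-counterexample $t_\nu$ for each $\nu\in B$.

Let $M_0\prec\cV_{\theta_0}$ be any $\lambda$-hull. Choose $\theta>\theta_0$ such that $\cV_\theta$ satisfies $\Phi$, contains each $t_\nu$, and sees $\Sat(u)$ whenever $\nu\in B$ and $u\subseteq t_\nu$ has size ${<}\nu$. Take a $\lambda$-hull $M\prec\cV_\theta$ including $M_0\cup\{\theta_0\}\cup\{t_\nu\mid\nu\in B\}$. With constants $c_x$ for $x\in M$ and one further constant $s$, let $T$ consist of:
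\begin{itemize}
\item $\Phi$ and the first-order elementary diagram of $M$;
\item $\delta_\xi(c_\xi)$ for $\xi<\mu$;
\item $|s|<c_\kappa$, and $c_\xi\in s$ for $\xi<\lambda$.
\end{itemize}
This theory has size $\lambda$, and each part of size ${<}\kappa$ holds in an expansion of $\cV_\theta$. Since $[\kappa,\lambda]\subseteq W(\cL)$, it has a model. We obtain an elementary $j:M\to\cV_{\theta'}$ with $j\rest\mu=\mathrm{id}$ and $\lambda\le|s|<j(\kappa)$. It remains to show that $j\rest\kappa=\mathrm{id}$, for then $j\rest M_0$ is the embedding required in (2).

Each $t_\nu$ is unsatisfiable, so Lemma \ref{lem:image} gives
\[j(\nu)=\nu\qquad\text{for all }\nu\in B.\]
If $\kappa=\nu^+$, then $\nu\in B$ and $j(\kappa)=j(\nu)^+=\kappa$, which is false. So $\kappa$ is a limit cardinal, and $B$ is a cofinal set of fixed points of $j$.

We finish by adapting Woodin's proof of Kunen's inconsistency (see \cite[Theorem 23.12]{kanamori}). It needs all the relevant ordinals to be in $M$, but not all their subsets. Suppose that $\gamma<\kappa$ is the least ordinal moved by $j$. As usual, $\gamma$ is an uncountable regular cardinal. The cardinals $\gamma<j(\gamma)<j^2(\gamma)<\cdots$ all lie below a member of $B$, so their supremum $\rho$ satisfies $\rho^+<\kappa$. Every $\alpha<\kappa$ of cofinality $\omega$ has a cofinal $\omega$-sequence in $M$, and so $j(\alpha)=\sup j[\alpha]$. It follows that $j(\rho)=\rho$ and $j(\rho^+)=\rho^+$.

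Let $E=\{\alpha<\rho^+\mid\cf\alpha=\omega\}$. By elementarity, $M$ contains a partition $\langle E_\xi\mid\xi<\gamma\rangle$ of $E$ into stationary sets. Its image $\langle E'_\xi\mid\xi<j(\gamma)\rangle$ is again a partition of $E$ into sets that are stationary in $V$. So there is $\alpha\in E'_\gamma$ with $j[\alpha]\subseteq\alpha$, and hence with $j(\alpha)=\alpha$. Take $\xi<\gamma$ with $\alpha\in E_\xi$. Then $\alpha=j(\alpha)\in j(E_\xi)=E'_\xi$, a contradiction.
\end{proof}

\begin{cor}\label{cor:spectrum}
Let $\cL$ be $(P,\mu)$-full.
\begin{enumerate}
\item Every weakly $\Pi(P)$-shrewd cardinal $\kappa\ge\mu$ is in $W(\cL)$, and every maximal interval of $W(\cL)$ begins with such a cardinal.
\item The least weak compactness cardinal for $\cL$ is the least weakly $\Pi(P)$-shrewd cardinal $\kappa\ge\mu$, if either exists.
\item If $0^\sharp$ does not exist, then $W(\cL)$ is exactly the class of weakly $\Pi(P)$-shrewd cardinals $\kappa\ge\mu$.
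\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{thm:spectrum} and Proposition \ref{prop:diagonal}. For (3), suppose $\kappa<\lambda$ is weakly $\lambda$-extendible for $P$. A $\lambda$-hull includes $L_\lambda$, so there is an elementary $j:L_\lambda\to L_{j(\lambda)}$ with critical point $\kappa<\lambda$. This gives $0^\sharp$ by \cite[Theorem 21.1]{kanamori}.
\end{proof}

In particular, the least weak compactness cardinal for $\bL^2$, shown in \cite[Lemma 5.5]{bdgm} to be weakly inaccessible, is the least weakly $\Pi_2$-shrewd cardinal. An earlier downward transfer theorem is due to Lipparini \cite{lipparini}, who proved for a wider class of logics that $(\nu^+,\nu^+)$-compactness implies $(\nu,\nu)$-compactness for regular $\nu$. The next example shows that Corollary \ref{cor:spectrum}(1) does need some hypothesis on the logic.

\begin{example}
Let $Q$ mean ``there are more than $2^\omega$ many.'' \L o\'s's theorem holds for $\bL(Q)$ and ultraproducts over $\omega$, so $W(\bL(Q))$ contains every cardinal of cofinality $\omega$. For $k<\omega$ there is a sentence whose largest models have size $(2^\omega)^{+k}$. Indeed, for $k+1$ one asks for a linear order whose proper initial segments inject into a model of the sentence for $k$. Adding $(2^\omega)^{+(k+1)}$ distinct constants shows that $(2^\omega)^{+(k+1)}\notin W(\bL(Q))$. So the singular cardinal $(2^\omega)^{+\omega}$ begins a maximal interval of this spectrum.
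\end{example}

An extendible cardinal $\kappa$ is weakly $\lambda$-extendible for all $\lambda\ge\kappa$. We have not determined how much is needed for an interval with more than one point.

\begin{question}
What is the consistency strength of $\bL^2$ having a weak compactness cardinal that is a successor cardinal?
\end{question}

\section{\Vopenka\ and subtlety on a class}\label{sec:vopenka}

\Vopenka's principle says that in every proper class of structures of one language, some member embeds elementarily into another. We localize it by prescribing the sizes of the structures.

\begin{defin}
For a class $S$ of infinite cardinals, $\VP(S)$ is the following assertion. If $K$ is a class of structures of one language and $\{|A|\mid A\in K\}=S$, then some member of $K$ embeds elementarily into a member of $K$ of larger size.
\end{defin}

\begin{theorem}\label{thm:meet}
The following are equivalent for a class $S$ of infinite cardinals.
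\begin{enumerate}
\item Every logic has a weak compactness cardinal in $S$.
\item $\VP(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $K$ be a class of $\tau$-structures as in the definition. By Proposition \ref{prop:full}, there is a $(P,\mu)$-full logic $\cL$ such that $P$ codes $K$ and $\tau\in H_\mu$. Take $\lambda\in S\cap W(\cL)$, a structure $A\in K$ of size $\lambda$, and a $\lambda$-hull $M$ containing $A$ and $\tau$. Theorem \ref{thm:spectrum} gives $j:M\to\cV_{\theta'}$ with $j\rest\mu=\mathrm{id}$ and $j(\lambda)>\lambda$. Then $j(A)$ is a member of $K$ of size $j(\lambda)$. Since $A\subseteq M$ and $j$ fixes $\tau$ and its symbols, $j\rest A:A\to j(A)$ is elementary.

Conversely, suppose that $S\cap W(\cL)=\emptyset$ for some logic $\cL$, and fix a $\mu$-presentation of $\cL$. Use the language with unary predicates $R_i$ for $i\in I$, unary predicates $Z_\xi$ for $\xi<\mu$, and unary functions $F_\xi$ for $\xi<\mu$. Let $K$ consist of the following structures with universe some $\lambda\in S$.
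\begin{itemize}
\item If $\lambda<\mu$, those in which $Z_\xi$ is nonempty exactly for $\xi=\lambda$.
\item If $\lambda\ge\mu$, those structures $A$ in which all $Z_\xi$ are empty, the $R_i$ partition $\lambda$, and
\[t_A=\{(i,\langle F_\xi(a)\mid\xi<\ell_i\rangle)\mid i\in I,\ a\in R_i\}\]
is a $\lambda$-counterexample.
\end{itemize}
For $\lambda\ge\mu$, a $\lambda$-counterexample uses at most $\lambda$ indices, and these can be moved into $\lambda$. So every $\lambda\in S$ is the size of a member of $K$.

Suppose that $g:A\to B$ is elementary, where $A,B\in K$ and $|A|<|B|$. The predicates $Z_\xi$ ensure that $|A|\ge\mu$. Then $g\cdot t_A$ is a subset of $t_B$ of size ${<}|B|$, so it is satisfiable. Hence $t_A$ is satisfiable, a contradiction. So $\VP(S)$ fails.
\end{proof}

Makowsky's theorem follows, in the present base theory.

\begin{cor}[Makowsky]\label{cor:makowsky}
\Vopenka's principle holds if and only if every logic has a strong compactness cardinal.
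\end{cor}

\begin{proof}
The second statement says that each $W(\cL)$ meets each proper class $S$ of infinite cardinals. By Theorem \ref{thm:meet}, this means that $\VP(S)$ holds for all such $S$. That implies \Vopenka's principle, since a proper class of structures of bounded size has two isomorphic members.

For the converse, let $S$ be a proper class and let $K$ be a class of $\tau$-structures as in $\VP(S)$. For $\lambda\in S$, let $K_\lambda$ be the set of those members of $K$ of size $\lambda$ that have least rank. Let $N_\lambda$ be the least $(V_\theta,\in)$ containing $\lambda$, $K_\lambda$ and $\tau$, expanded by constants for $\lambda$, $K_\lambda$ and all members of the transitive closure of $\{\tau\}$. If $e:N_\lambda\to N_{\lambda'}$ is elementary and $\lambda\ne\lambda'$, then $\lambda<\lambda'$. For any $A\in K_\lambda$, the map $e\rest A$ is an elementary embedding into $e(A)\in K_{\lambda'}$.
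\end{proof}

For $S=\Ord$, the following two notions are due to L\"ucke \cite{luecke} and to Bagaria and L\"ucke \cite{bl}, respectively.

\begin{defin}
Let $S$ be a class of ordinals.
\begin{enumerate}
\item $S$ is \emph{essentially faint} if for every class sequence $\langle E_\alpha\mid\alpha\in S\rangle$ with $\emptyset\ne E_\alpha\subseteq\mathcal P(\alpha)$ and every ordinal $\xi$, there are $\alpha<\beta$ in $S$ above $\xi$ and $A\in E_\beta$ with $A\cap\alpha\in E_\alpha$.
\item $S$ is \emph{essentially subtle} if $S\cap C$ is essentially faint for every class club $C$.
\end{enumerate}
\end{defin}

Under global choice one may shrink each $E_\alpha$ to a singleton, so (2) is then ordinary subtlety of $S$.

\begin{lemma}\label{lem:faint}
A class $S$ is essentially faint if and only if, for every class $P$, it contains unboundedly many weakly $\Pi(P)$-shrewd cardinals.
\end{lemma}

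\begin{proof}
Assume the second statement. Given $\langle E_\alpha\mid\alpha\in S\rangle$ and $\xi$, let $P=\{(\alpha,A)\mid\alpha\in S,\ A\in E_\alpha\}$. Take a weakly $\Pi(P)$-shrewd $\kappa\in S$ above $\xi$, and $A\in E_\kappa$. By Lemma \ref{lem:reflect}, $(\alpha,A\cap\alpha)\in P$ for some $\alpha$ with $\xi<\alpha<\kappa$.

Conversely, suppose that every $\alpha\in S$ above some $\xi\ge\omega^2$ has a $\Pi(P)$-description. For such $\alpha$, let $E_\alpha$ consist of all sets $\{k\}\cup\{\omega+\eta\mid\eta\in A\}$ such that $A$ and the property $h_k=\infty$ describe $\alpha$. If $\xi<\alpha<\beta$ and $X\in E_\beta$ comes from $(k,A)$, then $X\cap\alpha$ is the set associated with $(k,A\cap\alpha)$. But $h_k(\alpha,A\cap\alpha)<\infty$, because $(k,A)$ describes $\beta$. So $X\cap\alpha\notin E_\alpha$, and $S$ is not essentially faint.
\end{proof}

\begin{theorem}\label{thm:main}
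The following are equivalent for a class $S$ of ordinals.
\begin{enumerate}
\item Every logic has a stationary class of weak compactness cardinals in $S$.
\item Either $S$ is essentially subtle, or $S$ is stationary and \Vopenka's principle holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Under \Vopenka's principle each $W(\cL)$ contains a club, by Corollary \ref{cor:makowsky}, so (1) holds for stationary $S$. Suppose instead that $S$ is essentially subtle, and fix a logic $\cL$ and a club $C$. Extend $\cL$ to a $(P,\mu)$-full logic. By Lemma \ref{lem:faint}, $S\cap C$ contains a weakly $\Pi(P)$-shrewd cardinal above $\mu$. This cardinal is in $W(\cL)$ by Corollary \ref{cor:spectrum}.

Now assume (1). Then $S$ is stationary, so we may suppose that \Vopenka's principle fails. There is then a logic $\cL_0$ with unboundedly many cardinals outside $W(\cL_0)$. Let $D$ be the club of limit points of these cardinals.

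Fix a club $C$, a class $P_0$ and an ordinal $\xi$. Extend $\cL_0$ to a $(P,\mu)$-full logic $\cL$, where $P$ codes $P_0$ and $\mu>\xi$. By (1), there is $\lambda\in S\cap C\cap D\cap W(\cL)$. Since $\lambda\in D$ and $W(\cL)\subseteq W(\cL_0)$, it begins a maximal interval of $W(\cL)$. By Corollary \ref{cor:spectrum}, $\lambda$ is above $\xi$ and weakly $\Pi(P)$-shrewd, hence weakly $\Pi(P_0)$-shrewd. Lemma \ref{lem:faint} now shows that $S\cap C$ is essentially faint.
\end{proof}

Thus the spectra and the clubs together generate either the club filter or the filter dual to the classes that are not essentially subtle. The first case occurs if \Vopenka's principle holds, and the second if it fails.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item \Vopenka's principle.
\item Every logic has a club of weak compactness cardinals.
\item Every logic has a stationary class of singular weak compactness cardinals.
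\end{enumerate}
\end{cor}

\begin{proof}
Only $(3)\to(1)$ needs comment. By Lemmas \ref{lem:reflect} and \ref{lem:faint}, the class of singular cardinals is not essentially subtle, so Theorem \ref{thm:main} applies.
\end{proof}

We close the section by deriving the known results for $S=\Ord$.

\begin{cor}[\cite{bdgm,luecke}]
Every logic has a weak compactness cardinal if and only if $\Ord$ is essentially faint. Every logic has a stationary class of them if and only if $\Ord$ is essentially subtle.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{prop:full}, Corollary \ref{cor:spectrum}(2) and Lemma \ref{lem:faint}. For the second, by Theorem \ref{thm:main} it suffices to show that \Vopenka's principle makes $\Ord$ essentially subtle.

Given a club $C$, a class $P_0$ and an ordinal $\xi$, take a $(P,\mu)$-full $\cL$ such that $P$ codes $C$ and $P_0$, and $\mu>\xi$. Let $\kappa$ begin the final interval of $W(\cL)$. By Theorem \ref{thm:spectrum}, $\kappa\ge\mu$ and $\kappa$ is weakly $\lambda$-extendible for $P$ for all $\lambda\ge\kappa$. In particular it is weakly $\Pi(P_0)$-shrewd.

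Suppose that $C\cap\kappa\subseteq\beta<\kappa$. Let $\nu=\min(C\setminus\beta)\ge\kappa$, and let $j$ be an embedding witnessing weak $\lambda$-extendibility for some $\lambda\ge\nu$. Since $\nu$ is defined from $\beta$ and $C$, we get $\nu=j(\nu)\ge j(\kappa)>\lambda$, which is absurd. So $\kappa\in C$, and $C$ is essentially faint by Lemma \ref{lem:faint}.
\end{proof}

\section{The least weak compactness cardinal}\label{sec:least}

We now compare the two kinds of weak shrewdness. The proof compares the least heights at which two statements become true. This idea goes back to Aanderaa's work on inductive definitions \cite{aanderaa} and to Moschovakis's comparison of indescribable cardinals in $L$ \cite{moschovakis}.

There is an extra difficulty here. A weakly shrewd $\kappa$ need not be a strong limit, so the true $\Sigma(P)$ statements about bounded subsets of $\kappa$ may be too many to list in a subset of $\kappa$. We record only how many heights occur, much as in census arguments in complexity theory. Put
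\[Y_\beta=\{h_k(\beta,B)\mid k<\omega,\ B\subseteq\beta\}\setminus\{\infty\},\qquad g(\beta)=\otp Y_\beta.\]
Let $N(k,\beta,B,\gamma)$ be the $\Sigma(P)$ property
\[\exists\theta>\beta\ \bigl(\otp(Y_\beta\cap\theta)=\gamma\ \wedge\ h_k(\beta,B)\ge\theta\bigr).\]
We have $\otp(Y_\beta\cap\theta)=g(\beta)$ exactly when $Y_\beta\subseteq\theta$. Therefore, for $B\subseteq\beta$,
\begin{equation}\label{eq:count}
h_k(\beta,B)=\infty\quad\Longleftrightarrow\quad N(k,\beta,B,g(\beta)).
\end{equation}

\begin{lemma}\label{lem:count}
If $\kappa$ is weakly $\Pi(P)$-shrewd and $\beta<\kappa$, then $g(\beta)<\kappa$.
\end{lemma}

\begin{proof}
If $g(\beta)=\kappa$, consider the statement ``$\otp(Y_\beta\cap\theta)\le\alpha$ for all $\theta$.'' If $g(\beta)>\kappa$, choose $k$ and $B\subseteq\beta$ such that $h_k(\beta,B)$ is the $\kappa$-th element of $Y_\beta$, and consider ``for all $\theta$, if $\theta=h_k(\beta,B)$, then $\otp(Y_\beta\cap\theta)\le\alpha$.'' In each case the statement is $\Pi(P)$ in $\alpha$ and bounded subsets of $\kappa$. It holds for $\alpha=\kappa$ and fails for all $\alpha$ with $\beta<\alpha<\kappa$. This contradicts Lemma \ref{lem:reflect}.
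\end{proof}

\begin{theorem}\label{thm:order}
Let $\kappa$ be weakly $\Pi(P)$-shrewd.
\begin{enumerate}
\item The weakly $\Sigma(P)$-shrewd cardinals are stationary in $\kappa$.
\item If $\kappa$ is also weakly $\Sigma(P)$-shrewd, then the weakly $\Pi(P)$-shrewd cardinals are stationary in $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}, $G=g\rest\kappa$ is a relation on $\kappa$, so it can be a parameter in Lemma \ref{lem:reflect}. We always reflect into the club of ordinals closed under $G$. By \eqref{eq:count}, an $\alpha\le\kappa$ closed under $G$ is weakly $\Pi(P)$-shrewd if and only if
\[\forall k<\omega\ \forall A\subseteq\alpha\ \bigl[h_k(\alpha,A)<\infty\ \vee\ \exists\beta<\alpha\ N(k,\beta,A\cap\beta,G(\beta))\bigr].\]
This is a $\Sigma(P)$ property of $\alpha$ and $G\rest\alpha$, and reflecting it proves (2).

Likewise, such an $\alpha$ is weakly $\Sigma(P)$-shrewd if and only if
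\begin{equation}\label{eq:sigma}
\forall k<\omega\ \forall A\subseteq\alpha\ \bigl[h_k(\alpha,A)=\infty\ \vee\ \exists\beta<\alpha\ \neg N(k,\beta,A\cap\beta,G(\beta))\bigr].
\end{equation}
This property is $\Pi(P)$. If it holds at $\kappa$, reflecting it proves (1).

Otherwise, among the $\Sigma(P)$-descriptions of $\kappa$ choose one, given by $m<\omega$ and $D\subseteq\kappa$, with $h_m(\kappa,D)$ least. By this choice, $\alpha=\kappa$ satisfies
\begin{equation}\label{eq:compare}
\forall k<\omega\ \forall A\subseteq\alpha\ \bigl[h_m(\alpha,D\cap\alpha)\le h_k(\alpha,A)\ \vee\ \exists\beta<\alpha\ \neg N(k,\beta,A\cap\beta,G(\beta))\bigr].
\end{equation}
The inequality fails exactly when there is $\theta$ with $h_k(\alpha,A)=\theta<h_m(\alpha,D\cap\alpha)$, which is a $\Sigma(P)$ condition. So \eqref{eq:compare} is $\Pi(P)$, and it holds for stationarily many $\alpha<\kappa$. For these $\alpha$ we have $h_m(\alpha,D\cap\alpha)=\infty$, so \eqref{eq:compare} becomes \eqref{eq:sigma}.
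\end{proof}

For $n\ge1$, let $s_n$ be the least $C^{(n)}$-weakly shrewd cardinal, and let $w_n$ be the least weak compactness cardinal for $\bL^{s,\Sigma_n}$. By Corollary \ref{cor:spectrum}, $w_n$ is the least weakly $\Pi_{n+1}$-shrewd cardinal, and $w_1$ is also the least weak compactness cardinal for $\bL^2$.

\begin{cor}\label{cor:order}
We have $s_1<w_1<s_2<w_2<\cdots$, where the existence of each term implies that of the earlier ones. Moreover, $w_n$ is not $C^{(n)}$-weakly shrewd.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:order} with $P=C^{(n)}$. Part (1) gives $s_n<w_n$, and part (2) gives the last claim. Since $s_{n+1}$ is both weakly $\Sigma_{n+1}$-shrewd and weakly $\Pi_{n+1}$-shrewd, part (2) also gives $w_n<s_{n+1}$.
\end{proof}

Finally, we turn to consistency strength. Strongly uplifting cardinals give an upper bound for $\bL^2$ that is not optimal \cite[Proposition 4.8]{bdgm}. Fuchino and Sakai \cite{fs} placed weakly extendible cardinals strictly between strongly unfoldable and strongly uplifting cardinals. To get an equiconsistency we use a dichotomy modelled on \cite[Theorem 1.7]{luecke}.

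\begin{lemma}\label{lem:correct}
Assume $V=L$ and that there is no subtle cardinal. If $n\geq1$ and $\kappa$ is weakly $\Sigma_{n+1}$-shrewd or weakly $\Pi_{n+1}$-shrewd, then $\kappa$ is inaccessible and $\kappa\in C^{(n+1)}$.
\end{lemma}

\begin{proof}
Let $P=C^{(n)}$. By Lemma \ref{lem:reflect} and GCH, $\kappa$ is inaccessible. So elements of $V_\kappa$ are coded by bounded subsets of $\kappa$ and may be used as parameters in Lemma \ref{lem:reflect}. Call a set $y$ \emph{named} if it is the unique solution of $\sigma(x,y)$ for some $\sigma\in\Sigma(P)$ and $x\in V_\kappa$. A local statement involving $y$ is then both $\Sigma(P)$ and $\Pi(P)$ in $x$.

Suppose first that all named ordinals are below $\kappa$. Then $h_k(x)<\kappa$ whenever $x\in V_\kappa$ and $h_k(x)<\infty$. Hence $C^{(n)}$ is unbounded in $\kappa$, and each true $\Sigma_{n+1}$ statement about an element of $V_\kappa$ holds in some $V_\theta$ with $\theta\in C^{(n)}\cap\kappa$. So $\kappa\in C^{(n+1)}$.

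Otherwise let $\delta$ be the least named ordinal $\ge\kappa$. We reach a contradiction by showing that $\delta$ is subtle. By Lemma \ref{lem:reflect}, $\delta>\kappa$, and by minimality $\delta$ is a limit ordinal.

Suppose there are a club $C\subseteq\delta$ and sets $A_\alpha\subseteq\alpha$, for $\alpha\in C$, such that $A_\alpha\ne A_\beta\cap\alpha$ for all $\alpha<\beta$ in $C$. Take the $<_L$-least such pair, which is named. For $\beta<\kappa$, the ordinal $\min(C\setminus\beta)$ is named and below $\delta$, hence below $\kappa$. So $\kappa\in C$. Now the statement ``$\alpha\in C$ and $A=A_\alpha$'' holds of $(\kappa,A_\kappa)$, and reflecting it contradicts the choice of the pair.

So there is no such pair. It follows that $\delta$ is regular. Otherwise we could take a club $\{c_\xi\mid\xi<\cf\delta\}$ above $\cf\delta$ and put $A_{c_\xi}=\{\xi\}$. Thus $\delta$ is a subtle cardinal.
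\end{proof}

\begin{theorem}\label{thm:con}
For each $n\ge1$, the following are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item $\bL^{s,\Sigma_n}$ has a weak compactness cardinal.
\item There is an inaccessible $\kappa\in C^{(n+1)}$ such that for every $A\subseteq V_\kappa$ there are $\eta>\kappa$ in $C^{(n)}$ and $A^*\subseteq V_\eta$ with $(V_\kappa,\in,A)\prec(V_\eta,\in,A^*)$.
\end{enumerate}
Moreover, the existence of any term of the sequence $s_1,w_1,s_2,w_2,\dots$ implies that there is a set model of {\rm ZFC} in which the earlier terms exist.
\end{theorem}

\begin{proof}
We first show that the cardinals in (2) are exactly the weakly $\Pi_{n+1}$-shrewd members of $C^{(n+1)}$. Let $\kappa$ be as in (2) and $A\subseteq\kappa$. Suppose that a $\Sigma_{n+1}$ property $\sigma$ holds of $(\alpha,A\cap\alpha)$ for all $\alpha<\kappa$. Then $(V_\kappa,\in,A)$ satisfies this, so $V_\eta\vDash\sigma(\kappa,A)$. Since $\eta\in C^{(n)}$, the statement $\sigma(\kappa,A)$ is true.

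Conversely, a weakly $\Pi_{n+1}$-shrewd $\kappa\in C^{(n+1)}$ is a regular strong limit. Given $A\subseteq V_\kappa$, apply Proposition \ref{prop:diagonal}, with $P=C^{(n)}$, to a $\kappa$-hull containing $A$. The resulting $j$ is the identity on $V_\kappa$, so $\eta=j(\kappa)\in P$ and $A^*=j(A)$ are as required.

In particular, (2) implies (1). For the remaining claims, note that the relativization to $L$ of a $\Sigma_{m}$ property is $\Sigma_{m}$ for $m\geq 1$. So both kinds of weak shrewdness pass down to $L$, and we may assume $V=L$.

If there is a subtle cardinal $\delta$, then $V_\delta$ is a model of ZFC in which $\Ord$ is essentially subtle. By Lemma \ref{lem:faint}, for each $m$ it has a weakly $\Pi_{m+1}$-shrewd cardinal in its $C^{(m+1)}$. So it satisfies (2), and all terms of the sequence exist in it.

If there is no subtle cardinal, then Lemma \ref{lem:correct} shows that $w_n$ witnesses (2). It also shows that any term $\kappa\in\{s_m,w_m\}$ is inaccessible with $V_\kappa\prec_{\Sigma_{m+1}}V$. The earlier terms are below $\kappa$ by Corollary \ref{cor:order}, and by this correctness they keep their weak shrewdness in $V_\kappa$.
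\end{proof}

For $n=1$, the requirement $\eta\in C^{(1)}$ is automatic. By the extension and embedding characterizations of Hamkins and Johnstone \cite[Section 2]{hj}, the extension property in (2) then says that $\kappa$ is weakly superstrong. So the existence of a weak compactness cardinal for $\bL^2$ is equiconsistent with that of a $\Sigma_2$-correct weakly superstrong cardinal.

\begin{thebibliography}{BDGM24}

\bibitem[Aan74]{aanderaa} S.~Aanderaa, \emph{Inductive definitions and their closure ordinals}, Generalized Recursion Theory (Oslo, 1972), North-Holland, 1974, 207--220.

\bibitem[BL]{bl} J.~Bagaria and P.~L\"ucke, \emph{Patterns of structural reflection in the large-cardinal hierarchy}, preprint.

\bibitem[BDGM24]{bdgm} W.~Boney, S.~Dimopoulos, V.~Gitman and M.~Magidor, \emph{Model theoretic characterizations of large cardinals revisited}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2202.00549.

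\bibitem[FS22]{fs} S.~Fuchino and H.~Sakai, \emph{Weakly extendible cardinals and compactness of extended logics}, arXiv:2212.14218.

\bibitem[HJ17]{hj} J.~D.~Hamkins and T.~A.~Johnstone, \emph{Strongly uplifting cardinals and the boldface resurrection axioms}, Arch. Math. Logic \textbf{56} (2017); arXiv:1403.2788.

\bibitem[Kan03]{kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[Lip90]{lipparini} P.~Lipparini, \emph{The compactness spectrum of abstract logics, large cardinals and combinatorial principles}, Boll. Un. Mat. Ital. B (7) \textbf{4} (1990), 875--903.

\bibitem[L\"uc22]{luecke-sr} P.~L\"ucke, \emph{Structural reflection, shrewd cardinals and the size of the continuum}, J. Math. Log. \textbf{22} (2022); arXiv:2101.04552.

\bibitem[L\"uc25]{luecke} P.~L\"ucke, \emph{Weak compactness cardinals for strong logics and subtlety properties of the class of ordinals}, 2025; arXiv:2411.17568.

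\bibitem[Mag71]{magidor} M.~Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. \textbf{10} (1971), 147--157.

\bibitem[Mak85]{makowsky} J.~A.~Makowsky, \emph{Vop\v{e}nka's principle and compact logics}, J. Symbolic Logic \textbf{50} (1985), 42--48.

\bibitem[Mos76]{moschovakis} Y.~N.~Moschovakis, \emph{Indescribable cardinals in $L$} (abstract), J. Symbolic Logic \textbf{41} (1976), 554--555.

\end{thebibliography}

\end{document}
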